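\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{result}{Result}
\newcommand{\Mh}{\mathcal{M}}
\newcommand{\Hs}{\mathcal{H}}

\begin{document}
\begin{center}
{\Large\bf Bardeen Black Holes with Topological Number\\ Two and Higher}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify Bardeen AdS black holes (BHs) by the topological number $W$ of the generalized off-shell Helmholtz free energy. Earlier work found $W=+1$ at sample parameter values and concluded that quintessence, massive gravity (MG) and Gauss-Bonnet (GB) terms do not change it. All classes in the present universal scheme have $|W|\le1$. Counting as BH states only those zero points that are event horizons, we prove that a family containing all three deformations has $W=+1$ or $W=+2$, and we determine where each value occurs. A positive GB coupling alone never changes $W$. Arbitrarily weak quintessence, or an arbitrarily weak negative linear MG term, gives $W=+2$ with positive masses, at low temperature and in an interval of pressures. The threshold coupling is found in closed form. We also show that Bardeen BHs with $n$ core radii can have $W=n$, so there are infinitely many topological classes.\\\\
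Keywords: Topological Classification, Bardeen Black Holes, Multiple Horizons
\end{abstract}
\tableofcontents

\section{Introduction}
The entropy and temperature of BHs \cite{Bek,Haw} are among the few firm facts that a quantum theory of gravity has to explain. In AdS space they lead to phase transitions, such as the Hawking-Page transition \cite{HP} and the van der Waals transition between small and large BHs \cite{KM}.

Duan's $\phi$-mapping theory has been used in two ways to extract the model-independent part of this behavior. \textit{The temperature method} assigns charges to critical points \cite{WL}. \textit{The free energy method}, which we use, treats BH states as zero points (ZPs) of a vector field \cite{WLM}. Its topological number $W$ is the number of stable BHs minus the number of unstable ones at a given temperature.

Wei, Liu and Mann sorted BHs into four classes by the behavior of the temperature at the two ends of the range of horizon radii \cite{WLM2}. Further classes and subclasses followed \cite{WLWM,review}. The nine listed in \cite{Wan} all have $W\in\{-1,0,+1\}$. D.~Wu et al.\ found that $W$ can depend on the temperature \cite{Wu24}, and D.~Wu traced this to ZPs crossing the boundary of the range \cite{Wu26}.

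Sadeghi, Noori Gashti, Alipour and Afshar studied the Bardeen AdS BH and its versions with Kiselev quintessence, MG and 4D Einstein-Gauss-Bonnet (EGB) gravity \cite{source}. At one parameter choice for each model they found a single ZP with $W=+1$, and they concluded that the added terms do not affect $W$. Generalized Bardeen metrics were treated in \cite{Silva}.

S.-P.~Wu and Wei studied Bardeen-AdS-class BHs at fixed Lagrangian couplings \cite{WuWei}. They stressed that a horizon with positive temperature need not be the event horizon, so that the range of event horizon radii can be disconnected. Such jumps are also known in Lovelock gravity \cite{Cam}. Wan, Zhao and Long analyzed the Bardeen-AdS-class solutions numerically and assigned them to a new subclass with $W=0$ \cite{Wan}.

We combine the observation of \cite{WuWei} with exact bounds on the number of ZPs. This gives $W$ for the models of \cite{source} at every pressure and temperature. It shows that quintessence and MG do change $W$, to a value outside the known classes. To our knowledge, neither this value nor the unboundedness of $W$ has been established before.

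In section 2 we derive $W$ for a disconnected range of event horizons. In section 3 we classify a combined Bardeen family, specialize to the four models of \cite{source}, and construct BHs with $W=n$. Section 4 discusses the results and section 5 summarizes them.

\section{Topology of black hole thermodynamics}
Consider a family of static metrics $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega^2$ labeled by the mass $M$, with all other parameters fixed. Let $\Mh(r)$ be the mass for which $r$ is a horizon, so that $f(r)$ has the sign of $\Mh(r)-M$. Let $S(r)$ be the entropy. The off-shell free energy and its vector field are \cite{WLM}
\begin{equation}
\mathcal F=\Mh-\frac{S}{\tau},\qquad
\phi=\Big(\frac{\partial\mathcal F}{\partial r},\,-\cot\Theta\csc\Theta\Big),\qquad 0<\Theta<\pi .
\end{equation}
With $T=\Mh'/S'$ we have $\phi^r=S'(T-1/\tau)$. We assume that $\Mh$ and $S$ are analytic for $r>0$, that $S'>0$, that $\Mh'$ has finitely many zeros, and that $\Mh\to\infty$ as $r\to\infty$. Where they are needed, the limits $T(0)$ and $T(\infty)$ are assumed to exist, possibly infinite.

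The component $\phi^\Theta$ has the sign of $\Theta-\pi/2$. Take a rectangle $[r',r'']\times[\epsilon,\pi-\epsilon]$ with $\phi^r\neq0$ at $r'$ and $r''$. We can deform $\phi^r$ into the linear function with the same end values without creating a zero on the boundary. The enclosed winding numbers therefore add up to
\begin{equation}\label{ends}
\sum_i w_i=\chi\big[T(r'')>1/\tau\big]-\chi\big[T(r')>1/\tau\big],
\end{equation}
where $\chi$ is $1$ if the inequality holds and $0$ otherwise. This is the known endpoint rule \cite{WLM2,Wu26}. A simple ZP has $w=\operatorname{sgn}T'$, which is the sign of the heat capacity. On a connected range, equation \eqref{ends} forces $|W|\le1$.

A ZP describes a BH in equilibrium only if its radius is the outermost zero of $f$. Since $\Mh\to\infty$, the set of event horizon radii is
\begin{equation}
\Hs=\{r>0:\ \Mh(r')>\Mh(r)\ \text{for all } r'>r\}.
\end{equation}
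Throughout this paper, $W$ is the sum of the winding numbers of the ZPs in $\Hs$. For the Schwarzschild and Reissner-Nordstr\"om families, with or without the AdS term, this is the usual number.

To find $\Hs$, split $(0,\infty)$ into the finitely many maximal intervals on which $\Mh$ is monotonic. A point after which $\Mh$ decreases is not in $\Hs$, and the last interval lies entirely in $\Hs$. Take any other interval of increase, with ends $e<v$, and let $e'$ be the largest point where $\Mh$ attains its minimum over $[v,\infty)$. Then $\Mh(e')<\Mh(v)$, and $e'$ is the first point of $\Hs$ beyond $v$. A point $r$ of the interval is in $\Hs$ exactly when $\Mh(r)<\Mh(e')$. So the interval contributes either nothing, or a segment from $e$ to a point $b<v$ with $\Mh(b)=\Mh(e')$.

Hence $\Hs$ consists of $k+1$ intervals, with ends
\begin{equation}
0\le e_0<b_0<e_1<b_1<\dots<e_k<b_k=\infty,\qquad \Mh(b_j)=\Mh(e_{j+1})\quad(j<k).
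\end{equation}
Each $e_j>0$ is a local minimum of $\Mh$, that is, an extremal BH with $T(e_j)=0$. Each finite $b_j$ lies inside an interval of increase, so $T(b_j)>0$ unless $\Mh'$ has a multiple zero there. Adding equation \eqref{ends} over the intervals gives the following.

\begin{result}
For every $\tau>0$ such that $1/\tau$ is not an endpoint temperature,
\begin{equation}\label{W}
W=\chi\big[T(\infty)>1/\tau\big]-\chi\big[T(e_0)>1/\tau\big]+\sum_{j=0}^{k-1}\chi\big[T(b_j)>1/\tau\big].
\end{equation}
In particular $W\ge-1$.
\end{result}

\section{Topological classification of Bardeen black holes}
The four models of \cite{source} are special cases of $f=1-r^2\psi$, where
\begin{equation}\label{metric}
\psi+\alpha\psi^2=\frac{2M}{(r^2+q^2)^{3/2}}-\frac1{\ell^2}+\frac{a}{r^{3\omega_q+3}}-m^2\Big(\frac{c^2c_2}{r^2}+\frac{cc_1}{2r}\Big),\qquad 1+2\alpha\psi>0 .
\end{equation}
Here $q$ is the magnetic charge, $a$ and $\omega_q$ are Kiselev's parameters \cite{Kis}, $m,c,c_1,c_2$ are the MG parameters, and $\alpha$ is the GB coupling. We write
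\begin{equation}
p=8\pi P=\frac{3}{\ell^2},\qquad \kappa=1+m^2c^2c_2,\qquad \gamma=\frac{m^2cc_1}{2},\qquad \nu=-3\omega_q-1 .
\end{equation}
Unless stated otherwise, the parameter range is
\begin{equation}\label{range}
q,\,p,\,\kappa>0,\qquad a,\,\alpha\ge0,\qquad \gamma\in\mathbb R,\qquad 0<\nu<2 .
\end{equation}
The last condition is the quintessence range $-1<\omega_q<-1/3$. Our statements concern the functions $\Mh$ and $S$. For $\alpha>0$ they describe spacetimes when $\psi$ is real outside the horizon. This is automatic if $4\alpha<\ell^2$, $M\ge0$, $\gamma\le0$ and $\kappa\le1$.

Setting $\psi=1/r^2$ gives the mass,
\begin{equation}
\Mh=\frac{(r^2+q^2)^{3/2}}{2r^2}\,h,\qquad h=\kappa+\gamma r-ar^\nu+\frac{\alpha}{r^2}+\frac{pr^2}{3}.
\end{equation}
With $D=r\,d/dr$, its derivative is $\Mh'=\sqrt{r^2+q^2}\,N/(2r^3)$, where
\begin{align}
N&=(r^2+q^2)(D-2)h+3r^2h \label{Nh}\\
&=pr^4+\kappa(r^2-2q^2)+\gamma r(2r^2-q^2)-ar^\nu\big[(1+\nu)r^2-(2-\nu)q^2\big]-\alpha-\frac{4\alpha q^2}{r^2}.\label{N}
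\end{align}

Two entropies are in use for Bardeen BHs,
\begin{equation}
S_A=\pi r^2+2\pi\alpha\ln r^2,\qquad S_H=\int\Big(1+\frac{q^2}{r^2}\Big)^{3/2}dS_A .
\end{equation}
The first is the area law with its GB correction. The second makes $T$ equal to the Hawking temperature $f'/4\pi$. We treat both.\footnote{Ref.~\cite{source} uses $S_A$ except in MG. Its MG entropy, as printed, is $rS_H$, which has the dimension of a volume. We use $S_H$.} The ZPs lie on the curve
\begin{equation}\label{tau}
\tau=\frac{4\pi B}{N},\qquad B_A=\frac{r^2(r^2+2\alpha)}{\sqrt{r^2+q^2}},\qquad B_H=\frac{(r^2+2\alpha)(r^2+q^2)}{r}.
\end{equation}
Equivalently, they are the zeros of $E=N-tB$ with $t=4\pi/\tau$. For both entropies $T(\infty)=\infty$.

\subsection{The combined family}
Let $Z(F)$ be the number of positive zeros of $F$, counted with multiplicity. Since $(D-\lambda)F=r^{\lambda+1}(r^{-\lambda}F)'$, Rolle's theorem gives
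\begin{equation}\label{rolle}
Z(F)\le Z\big((D-\lambda)F\big)+1,
\end{equation}
and the same holds on any subinterval. This is the device behind the classical proof of Descartes' rule of signs.

The operator $Q=(D-4)(D-3)(D-1)$ removes $p$ and $\gamma$. Acting on each power of $r$, we find for every $t\ge0$
\begin{equation}\label{QE}
\begin{split}
Q(N-tB_H)={}&2\kappa(r^2+12q^2)+\alpha\Big(12+\frac{80tq^2}{r}+\frac{360q^2}{r^2}\Big)\\
&-a(1-\nu)(2-\nu)(1+\nu)^2\,r^\nu(r^2+\zeta q^2),
\end{split}
\end{equation}
where $\zeta=(4-\nu)(3-\nu)/(1+\nu)^2$ lies between $0$ and $12$.

If $a=0$ or $\nu\ge1$, this expression is positive. Otherwise, divide it by $r^2+12q^2$. The first term becomes constant and the second becomes nonincreasing. The third has a negative derivative, because $(r^2+\zeta q^2)/(r^2+12q^2)$ increases. So expression \eqref{QE} has at most one zero, counted with multiplicity.

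By inequality \eqref{rolle}, $(D-4)(N-tB_H)$ has at most three zeros and $N-tB_H$ has at most four. The latter function is negative at small $r$ and positive at large $r$, so its number of zeros is odd. Therefore
\begin{equation}\label{bounds}
Z(N-tB_H)\le3,\qquad Z(N)\le3,\qquad Z\big((D-4)N\big)\le3 .
\end{equation}

It follows that $N$ either changes sign once or has three simple zeros $r_1<r_2<r_3$. In the first case $\Mh$ has one minimum, $\Hs$ is a half-line starting there, and $W=1$. In the second case $r_1$ and $r_3$ are minima of $\Mh$, and we put
\begin{equation}
\Delta=\Mh(r_3)-\Mh(r_1).
\end{equation}
If $\Delta\le0$, then $\Hs=[r_3,\infty)$ and again $W=1$. If $\Delta>0$, there is a unique $b\in(r_1,r_2)$ with $\Mh(b)=\Mh(r_3)$, and equation \eqref{W} gives
\begin{equation}\label{two}
\Hs=[r_1,b)\cup[r_3,\infty),\qquad W=1+\chi[T_*>1/\tau],\qquad T_*=T(b)>0 .
\end{equation}

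To locate the pressures at which this happens, write $N=r^4[p-p_0(r)]$. The function $p_0$ is the zero-temperature isotherm. It does not depend on $p$, tends to $+\infty$ as $r\to0$, and tends to $0$ as $r\to\infty$. Its slope is given by $K=r^5p_0'=(4-D)N$, that is,
\begin{equation}\label{K}
K=2\kappa(r^2-4q^2)+\gamma r(2r^2-3q^2)-(2-\nu)ar^\nu\big[(1+\nu)r^2-(4-\nu)q^2\big]-4\alpha-\frac{24\alpha q^2}{r^2}.
\end{equation}
Two local maxima of $p_0$ would require four zeros of $K$. By \eqref{bounds} there is at most one local maximum.

If $N$ has three simple zeros, then $p_0>p$ on $(r_2,r_3)$, so $p_0$ has a positive local maximum. Conversely, suppose $p_0$ has a local maximum $p_+>0$ at $r_+$, and let $r_-$ be the local minimum before it. Then $N$ has three simple zeros exactly when
\begin{equation}\label{threez}
\max\{0,p_0(r_-)\}<p<p_+ ,
\end{equation}
and they satisfy $r_1<r_-<r_2<r_+<r_3$. Since $\Mh'$ vanishes at $r_1$ and $r_3$,
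\begin{equation}
\frac{d\Delta}{dp}=\frac{(r_3^2+q^2)^{3/2}-(r_1^2+q^2)^{3/2}}{6}>0 .
\end{equation}
As $p\to p_+$, the points $r_2$ and $r_3$ merge at $r_+$ while $r_1$ stays below $r_-$. In the limit $\Mh$ increases from $r_1$ to $r_3$, so $\Delta$ has a positive limit. Thus $\Delta>0$ exactly on a nonempty interval $(p_-,p_+)$. Here $p_-$ is the zero of $\Delta$, or the lower end of \eqref{threez} if $\Delta$ has no zero.

\begin{result}
In the range \eqref{range}, and for either entropy:
\begin{itemize}
\item[(i)] If $p_0$ has no positive local maximum, then $W=+1$ at all pressures and temperatures.
\item[(ii)] If $p_0$ has a positive local maximum $p_+$, there is a nonempty window $p_-<p<p_+$ in which $W=+2$ for $1/\tau<T_*$ and $W=+1$ for $1/\tau>T_*$. At all other pressures $W=+1$.
\end{itemize}
The window does not depend on the entropy. For $S_H$ there are at most three ZPs, including those outside $\Hs$.
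\end{result}

Below we evaluate this criterion for each model and prove the bound of three ZPs for $S_A$ as well. For that we use $u=(r^2+q^2)^{-1/2}$ and $s=r^2u^2\in(0,1)$. They satisfy $B_A=r^4u+2\alpha r^2u$, $Ds=2s(1-s)$ and
\begin{equation}\label{Du}
Du=-su,\qquad D^2u=(3s^2-2s)u,\qquad D^3u=(-15s^3+18s^2-4s)u .
\end{equation}

\subsection{Regular Bardeen AdS black holes}
Here $a=\alpha=\gamma=0$ and $\kappa=1$. The function $N=pr^4+r^2-2q^2$ has one positive zero, so $W=+1$ for all $q$, $P$ and $\tau$.

By equation \eqref{Du}, $Q(r^4u)=r^4D(D+1)(D+3)u=-15r^4s(1-s)^2u$. Whenever $a=\alpha=0$ we therefore have
\begin{equation}\label{QA}
Q(N-tB_A)=2\kappa(r^2+12q^2)+15t\,r^4s(1-s)^2u>0,
\end{equation}
and there are at most three ZPs.

The bound is attained. At $p=0$ the temperature rises from zero and then decays to zero. For small $p>0$ it therefore rises, falls and rises again. This is the known van der Waals regime \cite{Tz}. The monotonic curve $\tau(r)$ of \cite{source} is a feature of the pressure chosen there.

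\subsection{Bardeen AdS black holes with Kiselev quintessence}
Let $a>0$ and $\gamma=0$, and keep $\alpha\ge0$ for the moment. Define
\begin{equation}
x=\frac{r^2}{q^2},\qquad A=\frac{aq^\nu}{\kappa},\qquad \hat\alpha=\frac{\alpha}{\kappa q^2},\qquad \mu=\frac{4-\nu}{1+\nu}<4,
\end{equation}
and
\begin{equation}
R(x)=\frac{2(x-4)-\hat\alpha\,(4+24/x)}{(2-\nu)(1+\nu)\,x^{\nu/2}(x-\mu)} .
\end{equation}
By equation \eqref{K}, $K<0$ for $\mu\le x\le4$, and also for very small and very large $x$. For $x>4$ we have $K>0$ exactly when $A<R(x)$. For $x<\mu$ we have $K>0$ exactly when $A>R(x)$. Hence $K$ is positive somewhere exactly when $A<A_1$ or $A>A_2$, where
\begin{equation}
A_1=\max_{x>4}R(x)>0,\qquad A_2=\min_{0<x<\mu}R(x).
\end{equation}
Since $K$ cannot have four zeros, $A_1\le A_2$. When $K$ is positive somewhere it has exactly two zeros, $r_-$ and $r_+$. Beyond $r_+$ the isotherm decreases to zero, so $p_+>0$ and the window exists.

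We next determine the sign of the masses. Define the decreasing function
\begin{equation}
\eta=(2-D)h=2\kappa+\frac{4\alpha}{r^2}-(2-\nu)ar^\nu .
\end{equation}
By equation \eqref{Nh}, $\Mh$ has the sign of $\eta$ at every zero of $N$. Direct expansion gives
\begin{equation}
(1+\nu)(r^2-\mu q^2)\,\eta=K+(r^2+q^2)\Big[2\nu\kappa+\frac{4(2+\nu)\alpha}{r^2}\Big].
\end{equation}
Thus $\eta(r_-)$ has the sign of $r_-^2-\mu q^2$.

If $A<A_1$, then $r_->2q$, and so $\eta(r_1)>\eta(r_-)>0$. Inside the window $\Mh(r_1)$ is the smallest mass, so all masses are positive. If $A>A_2$, then $r_-^2<\mu q^2$, and so $\eta(r_3)<\eta(r_-)<0$. In that case the whole branch $[r_1,b)$ has negative mass.

For $\alpha=0$, the condition $R'=0$ reads $(1+\nu)x^2-3(6+\nu)x+4(4-\nu)=0$. Therefore
\begin{equation}\label{A12}
A_{1,2}=R(x_{1,2}),\qquad x_{1,2}=\frac{3(6+\nu)\pm\sqrt{25\nu^2+60\nu+260}}{2(1+\nu)} .
\end{equation}
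For $\omega_q=-2/3$ we get $x_{1,2}=(21\pm\sqrt{345})/4$, $A_1\simeq0.223$ and $A_2\simeq4.88$.

\begin{result}
With Kiselev quintessence, $W=+2$ occurs with positive masses at some pressure and temperature if and only if $0<A<A_1$. For $A_1\le A\le A_2$ one always has $W=+1$. For $A>A_2$ the value $W=+2$ occurs again, but the small BH has negative mass.
\end{result}

The example in \cite{source} has $\omega_q=-2/3$ and $A=1$. It lies in the middle range, which explains the value found there.

To bound the ZPs for $S_A$ at $\alpha=0$, we apply $(D-4)(D-2)(D-\nu)$ to $E$. By equation \eqref{Du} the outcome is
\begin{equation}
16\nu\kappa q^2+2\nu(2-\nu)(1+\nu)ar^{\nu+2}+t\,r^4su\big[15(1-s)^2+(6-3\nu)(1-s)+3-\nu\big].
\end{equation}
This is positive, so there are at most three ZPs.

As an example that can be checked by hand, take $\kappa=1$, $\alpha=0$ and
\begin{equation}\label{example}
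q=r_0,\qquad \omega_q=-\frac23,\qquad a=\frac{0.1}{r_0},\qquad 8\pi P=\frac{0.01}{r_0^2}.
\end{equation}
In units $r_0=1$ we have $N=r^2(1-r/10)^2+r/10-2$. Its signs at the integers give $r_1\in(1,2)$, $r_2\in(8,9)$ and $r_3\in(10,11)$. Since $(rh)'=(1-r/10)^2\ge0$, we have $\Mh(r_3)>r_3h(r_3)/2>5h(10)=5/3$. Consequently
\begin{equation}
\Mh(6)<1.626<\tfrac53<\Mh(r_3)<\Mh(11)<1.690<1.692<\Mh(8),
\end{equation}
so $\Delta>0$ and $6<b<8$. On $[6,8]$ we have $N\ge1.16$ and $B_A<B_H\le520$, which gives $1/T_*<5700$. Hence $W=+2$ for all $\tau\ge5700\,r_0$, with either entropy.

\subsection{Bardeen AdS black holes in massive gravity}
Now let $a=\alpha=0$, so that
\begin{equation}
N=pr^4+2\gamma r^3+\kappa r^2-\gamma q^2r-2\kappa q^2 .
\end{equation}
Inequality \eqref{QA} again allows at most three ZPs.

For $\gamma\ge0$ the coefficients change sign once. Then $N$ has one positive zero and $W=+1$. For $\gamma<0$ the function $h$ is that of the previous subsection, with $\nu=1$ and $a$ replaced by $-\gamma$. So $W=+2$ occurs with positive masses, at some pressure and temperature, exactly when
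\begin{equation}
0<-\frac{m^2cc_1\,q}{2(1+m^2c^2c_2)}<A_1\simeq0.223 .
\end{equation}

Equation \eqref{W} also covers $\kappa<0$, which is outside the range \eqref{range}. There $\Mh\to-\infty$ as $r\to0$, so $e_0=0$, and $T(0)=\infty$. The coefficients of $N$ change sign twice. If $N$ has two simple positive zeros, then $W=\chi[T(b_0)>1/\tau]$. Otherwise $W=0$.

\subsection{Bardeen AdS black holes in 4D Einstein-Gauss-Bonnet gravity}
For $a=\gamma=0$, $\kappa=1$ and $\alpha>0$ we have
\begin{equation}
N=pr^4+r^2-(2q^2+\alpha)-\frac{4\alpha q^2}{r^2}.
\end{equation}
This function is increasing, so it has one zero and $W=+1$ for all parameters.

To bound the ZPs for $S_A$, consider
\begin{equation}
Y=(D-4)E=8q^2-2r^2+4\alpha+\frac{24\alpha q^2}{r^2}+tu\big[r^4s+2\alpha r^2(2+s)\big].
\end{equation}
It is positive for $r\le2q$. For $r>2q$ we have $s>4/5$, and equation \eqref{Du} gives
\begin{equation}
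(D-2)^2Y=32q^2+16\alpha+\frac{384\alpha q^2}{r^2}+tu\Big[r^4s\big(15(1-s)^2+1\big)+6\alpha r^2s^2(5s-4)\Big]>0 .
\end{equation}
So $Y$ has at most two zeros, and there are at most three ZPs.

\subsection{Bardeen AdS black holes with several core radii}
Regular BHs with many horizons are known \cite{NO,Rod}. Here we superpose $n$ Bardeen sources so that exactly $n$ extremal horizons are event horizons. Define
\begin{equation}
G(z)=\frac{z^3}{(1+z^2)^{3/2}},\qquad g(z)=\frac{G(z)}{z},\qquad q_j=\lambda^jq\quad(1\le j\le n),\qquad \ell=\lambda^{n+1}q .
\end{equation}
We have $g\le\min\{z^2,1/z\}$ and $G'=3g/(1+z^2)\le3g$. The only critical point of $g$ for $z>0$ is a nondegenerate maximum at $z=\sqrt2$. Its value $g_{\max}=2/(3\sqrt3)$ lies between $1/3$ and $1/2$.

Fix $n$, put $J_j=[q_j/10,\,10q_j]$, and let $\lambda\to\infty$. On $J_j$ we use the variable $z=r/q_j$. There the functions $r^2/\ell^2$, $g(r/q_i)$ and $G'(r/q_i)$ with $i\ne j$ tend to zero uniformly, together with their first two $z$-derivatives. Outside all the $J_j$, summing two geometric series gives the uniform bound
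\begin{equation}\label{off}
\sum_i g(r/q_i)\le0.11+o(1).
\end{equation}

\textit{The first family} follows the convention of \cite{source}, in which every member is regular:
\begin{equation}\label{famI}
f=1+\frac{r^2}{\ell^2}-\frac{2M}{C}\sum_{j=1}^n\frac{d_jq_j\,r^2}{(r^2+q_j^2)^{3/2}},\qquad d_j=1+\frac1j,\qquad C=\sum_jd_jq_j .
\end{equation}
For $M>0$ its stress tensor is a positive sum of Bardeen stress tensors, so it obeys the weak energy condition. We take $S=\pi r^2$, which gives $T(\infty)=\infty$. The mass is the algebraic function
\begin{equation}
\Mh=\frac{C}{2y},\qquad y=\frac{\sum_jd_j\,g(r/q_j)}{1+r^2/\ell^2},
\end{equation}
and $\Hs$ is the set of points where $y$ exceeds all its later values.

For large $\lambda$, the function $y$ has exactly one critical point in $J_j$, a maximum of height $d_jg_{\max}+o(1)$. These heights decrease with $j$ and exceed $1/3$. Outside the $J_j$, the bound \eqref{off} gives $y<1/3$, and beyond $J_n$ the function $y$ decreases. Thus $\Hs$ has exactly $n$ components, one starting at each of these maxima.

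At each finite right end $b$ we have $y(b)>1/3$. So $b$ is a noncritical point of some $J_j$, and $T(b)>0$. Since $T(e_0)=0$, equation \eqref{W} gives $W=n$ for large $\tau$.

\textit{The second family} keeps the Lagrangian fixed, as in \cite{WuWei,Wan}:
\begin{equation}\label{famII}
f=1+\frac{r^2}{\ell^2}-\frac{2(M-M_0)}{r}-\sum_{j=1}^n\frac{2q_j\,r^2}{(r^2+q_j^2)^{3/2}},\qquad M_0=\sum_jq_j .
\end{equation}
For a magnetic solution, the matter contribution to $f$ is linear in the electromagnetic Lagrangian (equation (7) of \cite{WuWei}). So \eqref{famII} solves Einstein gravity coupled to a sum of $n$ Bardeen Lagrangians, with $M$ an integration constant. The center is singular unless $M=M_0$, but the first law now holds with both $S=\pi r^2$ and the Hawking temperature. We find
\begin{equation}
\Mh-M_0=r\Big[\frac12+\frac{r^2}{2\ell^2}-\sum_jg(r/q_j)\Big],\qquad 2\Mh'=1+\frac{3r^2}{\ell^2}-2\sum_jG'(r/q_j).
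\end{equation}

For large $\lambda$, the bound \eqref{off} gives $\Mh'>0$ outside the $J_j$. On $J_j$ the function $2\Mh'$ tends to $1-2G'(z)$. Now $G'$ has a single critical point, is below $1/2$ at $z=1/10$ and $z=10$, and has $G'(1)=3/(4\sqrt2)>1/2$. So $\Mh'$ has exactly two zeros in each $J_j$, both simple.

Let $z_0$ be the larger zero of $1-2G'$. The local minimum of $\Mh$ in $J_j$ has
\begin{equation}
\Mh-M_0=q_j\Big[z_0\Big(\frac12-g(z_0)\Big)+o(1)\Big].
\end{equation}
These values are positive and increase with $j$, while $\Mh\to M_0$ as $r\to0$. Thus $\Hs$ has $n+1$ components and $e_0=0$. Also $T(0)=T(\infty)=\infty$, and all $T(b_j)>0$ because the zeros of $\Mh'$ are simple. Equation \eqref{W} again gives $W=n$ for large $\tau$.

The values $W=-1$ and $W=0$ belong to the Schwarzschild and Schwarzschild-AdS BHs \cite{WLM2}. Together with Result 1, this proves the following.

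\begin{result}
For every $n\ge1$ and all sufficiently large $\lambda$, the families \eqref{famI} and \eqref{famII} have $W=n$ at all sufficiently low temperatures. Under the assumptions of section 2, the possible values of $W$ are exactly the integers $W\ge-1$.
\end{result}

\section{Discussion}
The bound of three ZPs fixes the content of each phase in the four models. When $W=+1$ and the ZPs are simple, the winding numbers in order of radius are $(+)$ or $(+,-,+)$. When $W=+2$, the temperature crosses $1/\tau$ in each of the intervals $(r_1,b)$, $(b,r_2)$ and $(r_3,\infty)$. These crossings use up the bound, so they are simple and there are no others. The first and third are stable BHs, and the sequence is $(+,+)$.

The middle crossing has winding number $-1$, but it is the second of the four horizons of its spacetime. That spacetime is already represented in $\Hs$ by its event horizon. If inner horizons were counted as states, equation \eqref{ends} would give $+1$ throughout the range \eqref{range}, but this number would no longer equal the number of stable BHs minus the number of unstable ones. The distinction does not arise for the monotonic curves of \cite{source}, and the values computed there stand.

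Restricting to $\Hs$ never removes the global minimum of $\mathcal F$. If $r\notin\Hs$, some $r'>r$ has no larger mass and a larger entropy, so $\mathcal F(r')<\mathcal F(r)$. What changes at $T_*$ is the barrier. Below $T_*$, the maximum of $\mathcal F$ between the two stable phases is not an event horizon.

The same effect occurs for $n=1$ in the family \eqref{famII}, which is a Type II BH of \cite{WuWei} with a disconnected range. Equation \eqref{W} gives $W=0$ above $T(b_0)$, in agreement with \cite{Wan}. Below $T(b_0)$ the unstable ZP is an inner horizon, and our count gives $W=+1$.

The gaps in $\Hs$ are tied to negative pressure. In Einstein gravity with a fixed source, $2\Mh'=1+3r^2/\ell^2-8\pi r^2\rho$, and the tangential pressure is $p_\perp=-\rho-r\rho'/2$. Hence $\Mh''=3r/\ell^2+8\pi rp_\perp$. A gap requires a local maximum of $\Mh$, so $p_\perp<0$ somewhere and the source violates the strong energy condition. This agrees with the known link between that condition and the number of inner horizons \cite{YCL}. Both quintessence and a Bardeen core violate it.

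Two points remain open. The lower pressure $p_-$ is determined only implicitly. Also, for $S_A$ the bound of three ZPs is proved for each of the four models but not for their combination. The values of $W$ in Result 2 do not rely on that bound.

\section{Conclusion}
We have determined the topological number of Bardeen AdS BHs with quintessence, MG and GB terms at every pressure and temperature in the range \eqref{range}, for both standard entropies. The value $W=+1$ is universal for the regular BH and for its EGB version. It is not universal with quintessence or MG, where arbitrarily small couplings produce a phase with $W=+2$. Superposed Bardeen sources realize every positive integer, so no finite list of topological classes is complete once the states are required to be event horizons. Table 1 collects the results. It would be interesting to know whether rotating BHs can also have $W\ge2$.

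\begin{table}[h]
\centering
\begin{tabular}{|p{7.2cm}|p{7.6cm}|}
\hline
Case & Topological number\\
\hline
Bardeen AdS & $W=+1$\\
\hline
Quintessence, $0<A<A_1$ (positive masses) or $A>A_2$ (negative-mass small BH) & $W=+2$ for $p_-<p<p_+$ and $1/\tau<T_*$; otherwise $W=+1$\\
\hline
Quintessence, $A_1\le A\le A_2$ & $W=+1$\\
\hline
MG, $\kappa>0$, $\gamma\ge0$ & $W=+1$\\
\hline
MG, $\kappa>0$, $\gamma<0$ & As for quintessence, with $\nu=1$, $A=-\gamma q/\kappa$\\
\hline
4D EGB gravity, $\alpha>0$ & $W=+1$\\
\hline
$n$ core radii, families \eqref{famI} and \eqref{famII} & $W=n$ at low temperature\\
\hline
\end{tabular}
\caption{Topological numbers of Bardeen BHs, counted on event horizons.}
\end{table}

\end{document}
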